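# Dynamic Halfplane Coverage and Related Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to maintain a small set of halfplanes covering a set of points in the plane, while both points and halfplanes are inserted and deleted. We give a deterministic data structure that maintains a cover of size at most $(1+\epsilon)\,\mathrm{opt}+4$ in $O(n^{1/3+\delta}/\epsilon)$ amortized time per update, for any constant $\delta>0$. The best previous result, by Chan, He, Suri, and Xue in SODA 2022, is a randomized $O(1)$-approximation with $O(n^{17/23+\delta})$ update time. The exponent $1/3$ is optimal unless Hopcroft's problem can be solved polynomially faster than $n^{4/3}$, and an additive term is necessary under the OMv conjecture. We also obtain polylogarithmic update time for three related problems: lower-only halfplane coverage (ratio $1+\epsilon$), halfplane hitting set (size at most $(1+\epsilon)\,\mathrm{opt}+4$), and unit-square coverage (ratio $O(1)$). The previous update times were $O(n^{17/23+\delta})$ for the first two and $2^{O(\sqrt{\log n})}$ for the third.

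## 1 Introduction

An instance of *halfplane coverage* consists of a planar point set $P$ and a set $H$ of closed halfplanes. We write $\mathrm{opt}$ for the least number of halfplanes of $H$ whose union contains $P$, and $n=|P|+|H|$. In the *dynamic* problem, an update inserts or deletes a point or a halfplane. After each update we must hold a nearly optimal cover, or declare the instance infeasible. Throughout, $\epsilon\in(0,1]$, $\delta>0$ is an arbitrarily small constant, and update times are amortized.

Dynamic geometric set cover was introduced by Agarwal, Chang, Suri, Xiao, and Xue [1]. Chan and He [3] gave the first sublinear bound that applies to halfplanes. They maintain an $O(1)$-approximation of the value $\mathrm{opt}$ in $O(n^{12/13+\delta})$ time. Chan, He, Suri, and Xue [4] reduced the time to $O(n^{17/23+\delta})$ and can also report the cover. Both structures are Monte Carlo. This left open the right exponent, and whether a ratio close to $1$ is compatible with sublinear update time.

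We maintain a cover of size at most $(1+\epsilon)\,\mathrm{opt}+4$ deterministically in $O(n^{1/3+\delta}/\epsilon)$ time per update. A smaller exponent, even for deciding feasibility, would give a polynomial improvement for Hopcroft's problem. We also show that any purely multiplicative ratio below $3/2$ requires $n^{1/2-o(1)}$ time under the online matrix-vector (OMv) conjecture [10].

For three related problems our method gives deterministic polylogarithmic update time.

- In the *lower-only* problem, every halfplane lies below its bounding line. We maintain a $(1+\epsilon)$-approximation in $O(\epsilon^{-1}\log^{10}n)$ time.
- In *halfplane hitting set*, we want the fewest points of $P$ such that each halfplane of $H$, lower or upper, contains one of them. We maintain a solution of size at most $(1+\epsilon)\,\mathrm{opt}+4$ in the same time. For this problem and the previous one, the best bound we know of was the $O(n^{17/23+\delta})$ of [4], with ratio $O(1)$.
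- For coverage and hitting set with axis-parallel *unit squares*, we maintain an $O(1)$-approximation in $\log^{O(1)}n$ time. The earlier bounds were $O(n^{1/2+\delta})$ [1] and $2^{O(\sqrt{\log n})}$ [4].

One update can change $\mathrm{opt}$ by $\Omega(n)$. Hence, as in [1, 4], a solution is a multiset that is stored implicitly. Our structures return its size in constant time, return the multiplicity of a given object in polylogarithmic time, and list it in time linear in its size.

### 1.1 Other related work

In the static setting, Wang and Xue [16] solved the lower-only problem in $O(n\log n)$ time and the general problem in $n^{4/3}\log^{O(1)}n$ time. Liu and Wang [12] solved halfplane hitting set in $O(n\log n)$ time.

Polylogarithmic update time was known for intervals on a line [1, 4]. It was also known for covering by unit squares [1], and by boxes with a polylogarithmic ratio [11], provided that the ranges are fixed and only points are updated. For squares of arbitrary sizes, Dallant and Iacono [7] proved conditional polynomial lower bounds.

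### 1.2 Our approach

We start from the key idea of Wang and Xue [16]. A lower halfplane may cover many maximal runs of consecutive points, but only one run matters. That run contains a certain position on the upper envelope, which we call the *anchor* of the halfplane. Every other run is covered by a single halfplane of smaller or larger slope.

Anchors cannot be maintained directly, because one update may move linearly many of them. We instead give an anchor to each node of a tree that stores the halfplanes by slope. The domination argument of [16] then shows that a node of this tree and a node of a tree on the points need to be examined together only if the points straddle the anchor.

We store the answer for every such pair that we meet, and never update it. An update may hide many pairs and a later one may expose them again, but the stored answers are then reused. Our main lemmas show that $n$ updates produce only $O(n\log^3n)$ distinct pairs. With both lower and upper halfplanes, the set of points assigned to the lower ones can change drastically in one update. A single test against a chord of the envelope shows whether a stored answer still applies.

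**Remark.** Several ingredients are borrowed. The slope tree is that of Overmars and van Leeuwen [14]. Solving an instance directly when its optimum is small, and splitting it otherwise, comes from [1, 4]. Caching results on immutable trees goes back at least to Pugh and Teitelbaum [15]. Splitting lifetimes into dyadic intervals is a standard offline technique [8]. We use it only in the analysis, and our algorithms are online. We have not tried to minimize logarithmic factors.

**Outline.** Section 2 treats lower halfplanes, in a form general enough for later use. Section 3 derives the hitting set result. Section 4 solves the general coverage problem and proves the lower bounds. Section 5 treats unit squares.

## 2 Lower-only halfplane coverage

In this section $H$ consists of lower halfplanes, which we identify with their bounding lines. For a nonempty set $G$ of lines, let $E_G$ be its upper envelope, viewed as a convex function.

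We solve a query version of the problem. A *query* specifies a closed interval $J$ and a *ceiling* $\ell$, which is either $+\infty$ or a line with $\ell\ge E_H$ on $J$. It asks for a cover of
$$A=\{p\in P: x(p)\in J,\ y(p)\le \ell(x(p))\}.$$
The lower-only problem is the case $J=\mathbb R$, $\ell=+\infty$.

We access $A$ through *probes*. Given an interval $I\subseteq J$ and a slope $s$, a probe returns a point maximizing $y(p)-s\,x(p)$ among the points of $A$ with $x(p)\in I$, or reports that there is none. One probe thus decides whether a given line covers all these points. Let $q\ge\log n$ bound the time of a probe. We assume $H\neq\emptyset$, since otherwise one probe answers the query.

### 2.1 Preliminaries

We work in the real RAM. By an infinitesimal shear, no line is vertical and no two points share an $x$-coordinate. Among parallel lower halfplanes only the highest is kept in the structure, and the others wait in a heap.

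We rebuild the structure by repeated insertion whenever the number of updates since the last rebuilding reaches half the size the instance had then. It therefore suffices to bound the total time of $n$ updates, starting from an empty instance. *Time $t$* refers to the state after the $t$-th update.

**Trees and lifetimes.** Our trees are AVL trees with the objects at the leaves, updated by path copying. A node is never modified. An update discards $O(\log n)$ nodes and creates $O(\log n)$ new ones. Thus a node determines its whole subtree, and the times at which it is *alive* form an interval. A leaf is alive exactly as long as its object is present. The children of a node $w$ are denoted by $w^-$ and $w^+$.

Split the lifetime of each node into its $O(\log n)$ maximal dyadic intervals, called its *pieces*. The following facts are immediate.

**Observation 1.**

1. *There are $O(n\log^2n)$ pairs consisting of a node and one of its pieces.*
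2. *If several nodes are alive at time $t$, their pieces containing $t$ are nested. All these nodes are alive throughout the shortest such piece.*
3. *At any one time, only $O(\log n)$ nodes of a tree have a given number between their smallest and largest keys.*

The *line tree* stores $H$ by increasing slope. For a node $u$, let $H(u)$ be its set of lines, let $E_u=E_{H(u)}$, and let $S(u)$ be the closed interval spanned by their slopes. The *point tree* stores $P$ from left to right. For a node $v$, let $P(v)$ be its set of points and $I(v)$ the closed interval spanned by their $x$-coordinates. A query uses only nodes with $I(v)\subseteq J$, and we put $A(v)=A\cap P(v)$.

**Anchors.** Let $u$ be an internal node of the line tree. The function $E_{u^+}-E_{u^-}$ is piecewise linear with positive slopes, so it has a unique zero $b(u)$. We call $b(u)$ the *anchor* of $u$. A line *dominates* another on an interval if it is nowhere lower there. The next lemma is the domination argument of [16], applied to a node.

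**Lemma 2.** *On $(-\infty,b(u)]$, every line of $H(u^+)$ is dominated by a line of $H(u^-)$. The symmetric statement holds on $[b(u),\infty)$.*

*Proof.* Take a line of $H(u^-)$ that is highest at $b(u)$. Compared with any line of $H(u^+)$, it is at least as high at $b(u)$ and has smaller slope. ∎

For a closed interval $I$, define $\nu(u,I)$ by walking down from $u$. At an internal node $w$, go to $w^-$ if $I\subseteq(-\infty,b(w)]$. Otherwise go to $w^+$ if $I\subseteq[b(w),\infty)$, and stop if neither holds. Then $\nu(u,I)$ is a leaf or has its anchor in the interior of $I$. By Lemma 2,
$$\text{every line of }H(u)\text{ is dominated on }I\text{ by a line of }H(\nu(u,I)).\tag{1}$$

Taking $I=\{x\}$ evaluates $E_u(x)$ in $O(\log n)$ time. To compute the anchor of a new node $u$, we find the leaves $\nu(u^-,\{b(u)\})$ and $\nu(u^+,\{b(u)\})$ and intersect their lines. Each comparison of the unknown $b(u)$ with a value $b(w)$ is decided by the sign of $E_{u^+}-E_{u^-}$ at $b(w)$. An update of the line tree thus takes $O(\log^3n)$ time.

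### 2.2 Reducing to one-halfplane tests

Let $\mathrm{opt}(B,G)$ be the least number of lines of $G$ that cover a point set $B$, or $\infty$ if there is no cover. A *run* of $B$ is a subset that is consecutive in the left-to-right order of $B$. The following is a restatement of the reduction to interval coverage in [16].

**Lemma 3.** *The value $\mathrm{opt}(B,G)$ is the least number of runs, each covered by one line of $G$, into which $B$ can be partitioned. Consequently, for any partition of $B$ into runs $B_1,\dots,B_r$, we have $\sum_i\mathrm{opt}(B_i,G)\le\mathrm{opt}(B,G)+r-1$.*

*Proof.* Such a partition gives a cover. Conversely, given a cover, assign each point to the edge of the cover's upper envelope above it. Each line has at most one edge, so it receives at most one run. For the last claim, each of the $r-1$ cuts splits at most one of these runs. ∎

A greedy algorithm is therefore optimal if we can test whether one line covers a run. We first solve this test for a pair of nodes. To reuse answers across queries, we must remove their dependence on the ceiling.

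**Defining low pairs.** For a nonempty set $G$ of lines, the *chord* of $E_G$ over $I(v)$ is the segment joining the points of $E_G$ at the two ends of $I(v)$. Let $P(G,v)$ be the set of points of $P(v)$ on or below this chord. In a given query, a pair $(u,v)$ is *low* if $A(v)\subseteq P(H(u),v)$. This can be tested with one probe and two envelope evaluations.

**Lemma 4.**

1. *If $(u,v)$ is not low, some point of $A(v)$ is covered by no line of $H(u)$.*
2. *If $(u,v)$ is low, then $A(v)=P(G,v)$ for every $G$ with $H(u)\subseteq G\subseteq H$.*

*Proof.* The first statement holds because a convex function lies on or below its chord. For the second,
$$A(v)\subseteq P(H(u),v)\subseteq P(G,v)\subseteq P(H,v)\subseteq A(v).$$
The last inclusion holds because $\ell\ge E_H$ at both ends of $I(v)$. ∎

We also use the monotonicity of probes. Suppose $p$ and $p'$ are maximizers over the same point set for slopes $s<s'$. Adding the two maximality inequalities gives
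$$x(p')\le x(p).\tag{2}$$

**The procedure $\mathrm{One}(u,v)$.** It returns a line of $H(u)$ that covers $A(v)$, or reports that none exists. It uses a table indexed by pairs of nodes, stored in a balanced search tree and kept across updates and queries.

1. Replace $u$ by $\nu(u,I(v))$. If $u$ is a leaf or $A(v)=\emptyset$, answer with one probe. Otherwise $b(u)$ is interior to $I(v)$, so both nodes are internal.
2. If $(u,v)$ is not low, report that no line exists.
3. Probe $I(v)$ with the two endpoints of $S(u)$. If both returned points belong to the same child of $v$, replace $v$ by that child and go to Step 1.
4. If $(u,v)$ is in the table, return the stored answer. Otherwise obtain the answer from $\mathrm{One}(u^-,v)$ and $\mathrm{One}(u^+,v)$, store it, and return it.

**Lemma 5.** *The procedure $\mathrm{One}$ is correct. Over $n$ updates and any number of queries, its table receives $O(n\log^3n)$ entries.*

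*Proof.* Step 1 is justified by (1), and Step 2 by Lemma 4(1). Suppose Step 3 moves to a child $v'$. By (2), for every slope in $S(u)$ some maximizer over $A(v)$ lies in $A(v')$. Hence a line of $H(u)$ covers $A(v)$ if and only if it covers $A(v')$. Finally, an entry is written or read only when its pair is low. By Lemma 4(2), $A(v)$ equals the fixed set $P(H(u),v)$ on all these occasions, so the stored answer is valid.

For the count, suppose $(u,v)$ is entered at time $t$. Let $\tau$ be the shorter of the pieces of $u$ and $v$ containing $t$. Both nodes are alive throughout $\tau$. We charge the entry to $\tau$ and the node that owns it. By Observation 1(1), it suffices to show that each pair of a node and a piece is charged $O(\log n)$ times.

**$\tau$ is a piece of $u$.** The node $v$ is alive at the start of $\tau$, and $b(u)\in I(v)$. By Observation 1(3), there are $O(\log n)$ choices for $v$.

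**$\tau$ is a piece of $v$.** Let $G_\tau$ be the set of lines alive throughout $\tau$. At time $t$ we have $H(u)\subseteq G_\tau\subseteq H$. By Lemma 4(2), $A(v)=P(G_\tau,v)$. This set depends only on $v$ and $\tau$, and not on $u$, $t$, or the ceiling. The same is therefore true of the function
$$\varphi(s)=\max_{p\in A(v^-)}\bigl(y(p)-s\,x(p)\bigr)-\max_{p\in A(v^+)}\bigl(y(p)-s\,x(p)\bigr).$$
The probes of Step 3 fell in different children. So both maxima are over nonempty sets, and $\varphi$ is nonnegative at one endpoint of $S(u)$ and nonpositive at the other. Since $A(v^-)$ lies to the left of $A(v^+)$, the function $\varphi$ is strictly increasing. Its unique zero is thus a number determined by $(v,\tau)$ that lies in $S(u)$. As $u$ is alive at the start of $\tau$, there are $O(\log n)$ choices for $u$. ∎

Apart from its recursive calls, a call of One takes $O(q\log n)$ time. A call that recurses creates an entry. Hence all recursive calls together take $O(nq\log^4n)$ time. We charge this to the updates and omit it from the next lemma.

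**Lemma 6.** *Let $u$ be a node, $I\subseteq J$ an interval, $k\ge1$ an integer, and $B$ the set of points of $A$ with $x$-coordinates in $I$. In $O(kq\log^4n)$ time we can find a smallest cover of $B$ by $H(u)$ if $\mathrm{opt}(B,H(u))\le k$, and otherwise report failure.*

*Proof.* Consider $k=1$ first, and assume $B\ne\emptyset$. The points of $P$ over $I$ are the disjoint union of $P(v_1),\dots,P(v_r)$ for $r=O(\log n)$ nodes. Starting with $w=u$, probe $I$ with the endpoints of $S(w)$, using one probe if $w$ is a leaf. If the results lie in one set $P(v_j)$, call $\mathrm{One}(w,v_j)$. This is correct for the same reason as Step 3. Otherwise continue with both children of $w$.

Nodes of equal depth have disjoint slope intervals. By (2), their probe results move from right to left as the slopes increase. So we continue to the children at no more than $r-1$ nodes of each depth. We visit $O(\log^2n)$ nodes, in $O(q\log^3n)$ time.

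For general $k$, repeatedly remove the longest prefix of the remaining points of $B$ that one line covers. Each prefix is found by binary search over the points of $P$, using the test above. Stop when no point remains, and fail if points remain after $k$ rounds. After $i$ rounds we have removed at least as long a prefix as any $i$ consecutive runs that are each covered by one line. Lemma 3 then gives optimality. ∎

### 2.3 Improvement

Lemma 6 is fast only when the optimum is small. We now remove this dependence with a second table. Fix $k=\lceil C\epsilon^{-1}\log n\rceil$ for a sufficiently large constant $C$.

**The procedure $\mathrm{Cover}(u,v)$.** It is called only when
$$\text{every line of }H\text{ is dominated on }I(v)\text{ by a line of }H(u).\tag{3}$$
This holds when $u$ is the root, and by (1) the steps below preserve it.

1. Replace $u$ by $\nu(u,I(v))$. If $(u,v)$ is not low, return "infeasible".
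2. If $u$ is a leaf, return its line, or the empty set if $A(v)=\emptyset$.
3. If $(u,v)$ is in the second table, return the stored answer.
4. Apply Lemma 6 to $u$, $I(v)$, and $k$. If it fails, take the multiset union of $\mathrm{Cover}(u,v^-)$ and $\mathrm{Cover}(u,v^+)$, which is "infeasible" if either part is. Store and return the result.

A union is represented in constant space by two pointers and its size. If one part is empty, we use the record of the other part.

**Lemma 7.** *If $H(u)$ does not cover $A(v)$, then $\mathrm{Cover}(u,v)$ returns "infeasible". Otherwise it returns a cover of $A(v)$ by at most $(1+1/k)^d\,\mathrm{opt}(A(v),H(u))$ lines of $H(u)$, where $d$ is the height of $v$. Over $n$ updates, the second table receives $O(n\log^3n)$ entries.*

*Proof.* We use induction on the order in which calls return. By (1), replacing $u$ in Step 1 does not change the optimum, and Lemma 4(1) justifies the answer given there. In Step 2 the chord lies on the line of $u$, so that line covers $A(v)$. For a low pair, $A(v)=P(H(u),v)$, so the assertion depends only on $u$ and $v$. This justifies Step 3.

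In Step 4, let $m=\mathrm{opt}(A(v),H(u))$. If $m\le k$, the answer is optimal. If $m=\infty$, one child is infeasible. Otherwise $m>k$, and by Lemma 3 the union has size at most
$$(1+1/k)^{d-1}(m+1)\le(1+1/k)^d\,m.$$

We count entries as in Lemma 5. The case where $\tau$ is a piece of $u$ is unchanged, because $b(u)\in I(v)$. Suppose $\tau$ is a piece of $v$. Then $E_u\le E_{G_\tau}\le E_H$, and by (3) the three functions agree on $I(v)$, which has positive length. The slope of $E_{G_\tau}$ just to the right of the left end of $I(v)$ is therefore the slope of a line of $H(u)$. This slope is determined by $(v,\tau)$ and lies in $S(u)$. So there are again $O(\log n)$ choices for $u$. ∎

**Lemma 8.** *A sequence of $n$ updates and $O(n)$ queries can be processed in $O(\epsilon^{-1}nq\log^8n)$ time, plus the time to maintain the probe structure. Each query returns a cover of $A$ of size at most $(1+\epsilon)\,\mathrm{opt}(A,H)$, or correctly reports infeasibility.*

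*Proof.* Let $u_0$ be the root of the line tree, and let $m=\mathrm{opt}(A,H)$. We first apply Lemma 6 to $u_0$, $J$, and $k$. If it fails, then $m>k$. We decompose the points over $J$ into $r=O(\log n)$ nodes $v_j$, of height at most $d=O(\log n)$, and return the union of the answers $\mathrm{Cover}(u_0,v_j)$. By Lemmas 3 and 7, this detects infeasibility, and otherwise has size at most
$$(1+1/k)^d(m+r)\le e^{(d+r)/k}\,m\le(1+\epsilon)m.$$

Lemma 6 is applied once per query and once per entry of the second table. This takes $O(n\log^3n\cdot kq\log^4n)$ time, which dominates all other work. ∎

Every union record has nonempty parts, so a cover can be listed in time linear in its size. To find the multiplicity of a line $h$, we keep the explicit lists sorted and enter the record of a pair $(u,v)$ only if $h\in H(u)$. There are $O(\log n)$ such nodes $u$, and each has $O(\log n)$ nodes $v$ with $b(u)\in I(v)$. The time is thus polylogarithmic.

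It remains to implement probes for $\ell=+\infty$. Map each point $p$ to the line $s\mapsto y(p)-s\,x(p)$, and keep these lines in a line tree as in Section 2.1. A probe evaluates the envelopes of $O(\log n)$ nodes, so $q=O(\log^2n)$. Lemma 8 now gives our first result.

**Theorem 9.** *Under insertions and deletions of points and lower halfplanes, a $(1+\epsilon)$-approximate smallest cover can be maintained deterministically in $O(\epsilon^{-1}\log^{10}n)$ amortized time per update.*

## 3 Halfplane hitting set

Here $H$ may contain both lower and upper halfplanes, and $\mathrm{opt}$ denotes the size of a smallest hitting set.

A point $p$ lies in the upper halfplane $y\ge sx+c$ if and only if the point $(s,c)$ lies on or below the line $s\mapsto y(p)-s\,x(p)$. Hitting the upper halfplanes is therefore a lower-only coverage problem. By reflection, so is hitting the lower halfplanes. Let $\mathrm{opt}^+$ and $\mathrm{opt}^-$ be the two optima.

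**Lemma 10.** *If the instance is feasible, then $\mathrm{opt}^++\mathrm{opt}^-\le\mathrm{opt}+4$.*

*Proof.* Assume $P\neq\emptyset$, and let $p$ and $p'$ be its leftmost and rightmost points. In an optimal hitting set, let $T^+$ and $T^-$ be the points strictly above and strictly below the segment $\overline{pp'}$. An upper halfplane containing a point of $P$ on or below the segment meets the segment, so it contains $p$ or $p'$. Hence $T^+\cup\{p,p'\}$ hits all upper halfplanes. Likewise, $T^-\cup\{p,p'\}$ hits all lower ones. ∎

We apply Theorem 9 to both subproblems with parameter $\epsilon/5$ and take the union. It is empty if $\mathrm{opt}=0$. Otherwise its size is at most $(1+\epsilon/5)(\mathrm{opt}+4)\le(1+\epsilon)\,\mathrm{opt}+4$.

**Theorem 11.** *Under insertions and deletions of points and arbitrary halfplanes, a hitting set of size at most $(1+\epsilon)\,\mathrm{opt}+4$ can be maintained deterministically in $O(\epsilon^{-1}\log^{10}n)$ amortized time per update.*

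## 4 The general halfplane coverage

Let $H_l$ and $H_u$ be the sets of lower and upper halfplanes of $H$. We keep the structure of Lemma 8 for $(P,H_l)$, and a reflected copy for $(P,H_u)$. If $P$ is empty, so is the cover. If $H_l$ or $H_u$ is empty, one query with an infinite ceiling suffices. Assume from now on that all three sets are nonempty.

Let $f$ be the upper envelope of the bounding lines of $H_l$, and $g$ the lower envelope of those of $H_u$. The uncovered region is
$$\mathcal U=\{(x,y): f(x)<y<g(x)\}.$$
Since $f-g$ is convex, the projection of $\mathcal U$ on the $x$-axis is an open interval $(\alpha,\beta)$, possibly empty or unbounded. Standard binary search on the two envelopes [14] finds this interval in polylogarithmic time. If it is empty, the search finds a minimizer of $f-g$.

### 4.1 The case $\mathcal U=\emptyset$

Let $z$ minimize $f-g$. Take the at most four halfplanes whose lines form $f$ and $g$ immediately to the left and right of $z$. The difference of their two envelopes is convex and agrees with $f-g$ near $z$. It is therefore minimized at $z$ and is nonnegative everywhere. These halfplanes cover the plane, and we return them.

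### 4.2 The case $\mathcal U\neq\emptyset$

If $\alpha$ is finite, take the two halfplanes whose lines form $f$ and $g$ immediately to the right of $\alpha$. The lines cross at $\alpha$, so the two halfplanes cover all points with $x\le\alpha$. Do the same at $\beta$. This uses at most four halfplanes.

If no point of $P$ has its $x$-coordinate in $(\alpha,\beta)$, we are done. Otherwise, let $J\subset(\alpha,\beta)$ be the closed interval spanned by these coordinates. Let $\ell$ be a line that agrees with $(f+g)/2$ at both ends of $J$. As $f$ is convex and $g$ is concave, $f<\ell<g$ throughout $J$.

Let $A_l$ be the set of points of $P$ over $J$ that lie on or below $\ell$, and $A_u$ the set of those on or above $\ell$. No upper halfplane contains a point of $A_l$, and no lower halfplane contains a point of $A_u$. Hence the instance is feasible if and only if both $(A_l,H_l)$ and $(A_u,H_u)$ are, and
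$$\mathrm{opt}(A_l,H_l)+\mathrm{opt}(A_u,H_u)\le\mathrm{opt}.$$
The pair $(J,\ell)$ is a valid query for both structures. Their answers, together with the halfplanes already taken, form a cover of size at most $(1+\epsilon)\,\mathrm{opt}+4$.

**Implementing probes.** We use the standard trade-off for halfplane range searching. It is obtained from a partition tree whose leaves hold about $N^{1/3}$ points each, with a cutting tree in the dual plane at every leaf.

**Lemma 12** (Chazelle, Sharir, and Welzl [6]; Matoušek [13])**.** *For $N$ points in the plane, one can deterministically construct, in $O(N^{4/3+\delta})$ time, a family of canonical subsets of total size $O(N^{4/3+\delta})$ with the following property. The points in any query halfplane are the union of $O(N^{1/3+\delta})$ canonical subsets, which can be found in $O(N^{1/3+\delta})$ time.*

Store each canonical subset in the probe structure described before Theorem 9. To probe under a ceiling $\ell$, find the canonical subsets for the halfplane below $\ell$, probe each of them, and keep the best result. To delete a point, remove it from every canonical subset containing it. The construction and all deletions together take $O(N^{4/3+\delta}\log^3N)$ time.

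Insertions are handled by the logarithmic method [2]. There are $O(\log n)$ static structures at any time, and each inserted point takes part in $O(\log n)$ constructions. After rescaling $\delta$, the $n$ updates take $O(n^{4/3+\delta})$ time in total, and $q=O(n^{1/3+\delta})$. Substituting this in Lemma 8 and rescaling $\delta$ again proves our main result.

**Theorem 13.** *Under insertions and deletions of points and arbitrary halfplanes, one can deterministically maintain a cover of size at most $(1+\epsilon)\,\mathrm{opt}+4$, or report infeasibility, in $O(n^{1/3+\delta}/\epsilon)$ amortized time per update.*

### 4.3 Lower bounds

*Hopcroft's problem* asks whether any of $n$ given points lies on any of $n$ given lines. It can be solved in $O(n^{4/3})$ time [5], which is optimal for partitioning algorithms [9]. No $O(n^{4/3-\gamma})$-time algorithm with constant $\gamma>0$ is known, even for integer input.

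**Theorem 14.** *Let $0<\gamma<1/3$. If feasibility of dynamic halfplane coverage can be maintained in $O(n^{1/3-\gamma})$ amortized time, then Hopcroft's problem with integer input can be solved in $O(n^{4/3-\gamma})$ time.*

*Proof.* Insert the points. For each line $ax+by=c$ with integer coefficients, insert the halfplanes $ax+by\le c-\frac12$ and $ax+by\ge c+\frac12$, test feasibility, and delete them. The instance is infeasible exactly when the line contains one of the points. This takes $O(n)$ updates. ∎

Our second bound explains the additive term in Theorem 13. In the *OuMv problem*, we receive a Boolean $N\times N$ matrix $M$ and then $N$ pairs of Boolean vectors $(\mathbf u,\mathbf v)$. We must output the Boolean product $\mathbf u^{T}M\mathbf v$ before seeing the next pair. The OMv conjecture implies that this cannot be done in $O(N^{3-\gamma})$ total time for any constant $\gamma>0$ [10].

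**Theorem 15.** *Under the OMv conjecture, there is no $\gamma>0$ for which a halfplane cover with approximation ratio less than $3/2$ can be maintained in $O(n^{1/2-\gamma})$ amortized time.*

*Proof.* For $0\le i,j<N$, let $p_i=(0,-iN)$ and $p'_j=(1,j)$. The line through them is $\ell_{ij}(x)=(iN+j)x-iN$. These lines have distinct integer slopes in $[0,N^2)$. For each entry $M_{ij}=1$, insert the halfplanes $y\le\ell_{ij}(x)-\frac12$ and $y\ge\ell_{ij}(x)+\frac12$.

Let $W=4N^2$. For each integer $r$ with $-1\le r<N^2$, insert the *guard* points $z_r=(W,(r+\frac12)W)$ and $-z_r$. Consider a line $\ell_{ij}$ of slope $s$. If $r\ge s$, then $z_r$ is strictly above it and $-z_r$ is strictly below it. If $r<s$, the opposite holds.

All lower halfplanes miss $z_{N^2-1}$, and all upper halfplanes miss $z_{-1}$. A lower halfplane of slope $s$ and an upper one of slope $s'$ both miss $z_s$ if $s<s'$, and both miss $-z_{s'}$ if $s>s'$. So a cover of size at most two must consist of the two halfplanes of one entry $(i,j)$. These two cover every integer point not on $\ell_{ij}$. Among our points they miss only $p_i$ and $p'_j$.

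Given $(\mathbf u,\mathbf v)$, use $O(N)$ updates so that $p_i$ is present exactly when $\mathbf u_i=0$, and $p'_j$ exactly when $\mathbf v_j=0$. Then $\mathrm{opt}=2$ if $\mathbf u^TM\mathbf v=1$, and $\mathrm{opt}\ge3$ otherwise. A ratio below $3/2$ distinguishes the two cases. We have $n=O(N^2)$ and make $O(N^2)$ updates in all, so OuMv would be solved in $O(N^{3-2\gamma})$ time. ∎

## 5 Unit-square coverage

As observed in [1], it suffices to treat axis-parallel quadrants of all four orientations. A unit square meets at most four cells of the unit grid and acts as a quadrant in each, so solving the cells separately loses a factor of at most four. Hitting set reduces to coverage by exchanging points and centers of squares.

Let $Q$ be the set of quadrants. By symbolically enlarging the quadrants and perturbing the points, we assume that all points and corners have distinct $x$-coordinates and distinct $y$-coordinates. We use the following result.

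**Lemma 16** (Agarwal et al. [1])**.** *There are a constant $c$ and a data structure for $(P,Q)$ with polylogarithmic update time from which, if the instance is feasible, a cover of size at most $c\cdot\mathrm{opt}$ can be computed in $(\mathrm{opt}+1)\log^{O(1)}n$ time.*

### 5.1 Reducing to local instances

Store the points and the corners by $x$-coordinate in one tree, as in Section 2.1. For a node $v$, let $P(v)$ be its points and $I(v)$ the interval spanned by its keys. A quadrant is *local* to $v$ if its corner is stored under $v$. It *spans* $v$ if it is not local and its $x$-projection contains $I(v)$. The projection of any other quadrant is disjoint from $I(v)$.

A quadrant is *lower* if it opens downward, and *upper* otherwise. Its *height* is the $y$-coordinate of its corner. Let $a(v)$ be the highest lower quadrant spanning $v$, and $\lambda(v)$ its height. Let $a'(v)$ be the lowest upper quadrant spanning $v$, and $\mu(v)$ its height. If these quadrants do not exist, set $\lambda(v)=-\infty$ and $\mu(v)=+\infty$, respectively. Define
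$$R(v)=\{p\in P(v):\lambda(v)<y(p)<\mu(v)\}.$$
Standard dynamic range trees give $a(v)$, $a'(v)$, and the lowest and highest points of $R(v)$ in polylogarithmic time. Given $v$, these two points determine $R(v)$.

Only local quadrants can cover points of $R(v)$. Let $\omega(v)$ be the least number needed, possibly $\infty$. At the root, $R(v)=P$ and $\omega(v)=\mathrm{opt}$. The children of $v$ satisfy $R(v^\pm)\subseteq R(v)$ and share no local quadrant. Hence
$$\omega(v^-)+\omega(v^+)\le\omega(v).\tag{4}$$

Let $k=\Theta(\log n)$ be an upper bound on the height of the tree. A *direct attempt* at $v$ proceeds as follows. Temporarily insert four quadrants that cover exactly $P\setminus R(v)$, which is possible because $R(v)$ is cut out of $P$ by a rectangle. Run the algorithm of Lemma 16 for the time it needs when the optimum is at most $k+4$. Keep the local quadrants of its output, and verify that they cover $R(v)$ with one rectangle emptiness query for each vertical slab determined by their corners.

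The attempt takes polylogarithmic time. It succeeds whenever $\omega(v)\le k$, and any cover it produces has size at most $c(\omega(v)+4)$.

### 5.2 Improvement

We again combine direct attempts with a table, now indexed by the pairs $(v,R(v))$. After each update we call the following procedure at the root.

1. If $R(v)=\emptyset$, return the empty set. If $(v,R(v))$ is in the table, return the stored cover.
2. Make a direct attempt. If it fails and $v$ is a leaf, then the point of $v$ lies in no quadrant. In that case abort the whole computation and report infeasibility.
3. If the attempt fails at an internal node, recurse on both children. Take the union of their covers, and add those of $a(v^\pm)$ and $a'(v^\pm)$ that are local to $v$.
4. Store and return the cover.

**Lemma 17.** *A completed call at a node $v$ of height $d$ returns a cover of $R(v)$ by at most $c\,\omega(v)+4c+(4c+4)\,d\,\omega(v)/k$ local quadrants.*

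*Proof.* The assertion depends only on $(v,R(v))$, so it remains true for stored covers. It clearly holds for the empty cover and for a successful direct attempt.

Consider Step 3, and a point of $R(v)$ stored under a child $v'$. If it is not in $R(v')$, it lies in $a(v')$ or $a'(v')$. That quadrant contains a point of $R(v)$, so it is local to $v$ and has been added. By induction and (4), the size is at most
$$c\,\omega(v)+8c+4+(4c+4)(d-1)\,\omega(v)/k.$$
Since the attempt failed, $\omega(v)>k$, and the bound follows. ∎

At the root this is an $O(1)$-approximation. The cover is stored and listed as in Section 2.3. A quadrant occurs only in records of its ancestors, which gives its multiplicity in polylogarithmic time.

**Lemma 18.** *Over $n$ updates, the table receives $O(n\log^2n)$ entries.*

*Proof.* Suppose $(v,R(v))$ is entered at time $t$. Then $R(v)$ is nonempty and is covered by the local quadrants. We write $a,a',\lambda,\mu$ without the argument $v$.

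If $a$ exists, call it *active* when some local quadrant meets the line $y=\lambda$, and *inactive* otherwise. Classify $a'$ in the same way using the line $y=\mu$. The *signature* of the entry consists of $v$, the status of each of $a$ and $a'$ (absent, inactive, or active), and the identities of the active ones.

We claim that the signature determines $R(v)$. If neither quadrant is inactive, it determines $\lambda$ and $\mu$. Suppose $a$ is inactive, the other case being symmetric. All local lower quadrants then lie below $y=\lambda$, and all local upper quadrants lie above it. So $R(v)$ consists exactly of the points of $P(v)$ that are below $y=\mu$ and in some local upper quadrant. If $a'$ were also inactive, this set would be empty. Hence the signature determines $\mu$, and the claim follows.

It remains to count signatures. Consider $v$ and the leaves of the active quadrants, and let $\tau$ be the shortest of their pieces containing $t$. Let $Q_\tau$ be the set of quadrants alive throughout $\tau$. It contains all local and all active quadrants. If $a$ is active, it is the highest lower quadrant of $Q_\tau$ spanning $v$, and similarly for $a'$. So each pair $(v,\tau)$ accounts for $O(1)$ signatures.

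**$\tau$ is a piece of $v$.** There are $O(n\log^2n)$ such pairs by Observation 1(1).

**$\tau$ is a piece of an active quadrant.** By symmetry, let it be $a$. Let $B$ be the set of quadrants of $Q_\tau\setminus\{a\}$ that meet the line $y=\lambda$. This set depends only on $(a,\tau)$. No member of $B$ spans $v$: a lower one would be higher than $a$, and an upper one would give $\mu<\lambda$ and hence $R(v)=\emptyset$.

Some member of $B$ is local to $v$. If it opens to the left, then the rightmost corner among the left-opening members of $B$ lies over $I(v)$, since otherwise that quadrant would span $v$. The symmetric statement holds if it opens to the right. So $I(v)$ contains one of two numbers determined by $(a,\tau)$, which play the role of anchors. As $v$ is alive at the start of $\tau$, there are $O(\log n)$ choices for $v$. There are $O(n\log n)$ pairs $(a,\tau)$, and the lemma follows. ∎

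Every call that passes Step 1 either creates an entry or is aborted, and the aborted calls of one update lie on a single path of the tree. Each call takes polylogarithmic time apart from its at most two recursive calls. The total time for $n$ updates is therefore $n\log^{O(1)}n$.

**Theorem 19.** *Under insertions and deletions of points and axis-parallel unit squares, an $O(1)$-approximate smallest cover and an $O(1)$-approximate smallest hitting set can be maintained deterministically in $\log^{O(1)}n$ amortized time per update.*
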